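\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\rCx}{\widetilde{\mathcal{C}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\un}{^{\mathrm{un}}}
\newcommand{\decomp}[1]{\stackrel{#1}{\rightsquigarrow}}

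\begin{document}
\title{A short proof that Khovanov homology detects split links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Lipshitz-Sarkar's theorem that the Khovanov
  module detects split links, including its chain-level refinement.
  Following Wang, we attach twisted bands to the link and compare rates
  of growth. The new step is to place the bands in the balls left at the
  end of a sutured manifold hierarchy. The Floer-theoretic part of the
  proof then reduces to an Euler characteristic, and needs no twisted
  coefficients, module structures or surgery exact triangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology has a combinatorial definition, but its detection
theorems have come from Floer theory. Kronheimer-Mrowka proved that it
detects the unknot~\cite{KM11}, and Baldwin-Sivek that it detects the
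trefoils~\cite{BS22}. Hedden-Ni used the action of basepoints to detect
unlinks~\cite{HN}, and Batson-Seed then did so with the bigraded group
alone~\cite{BaS}. Lipshitz-Sarkar discovered that the basepoint action
also sees whether a link is split. Our purpose is to give a simpler proof
of their theorem. Throughout, $\F=\F_2$ and $A=\F[X]/(X^2)$, and Khovanov
homology has coefficients in $\F$ unless others are shown.

\begin{introthm}[{\cite[Theorem 1]{LS}}]\label{thm:main}
  Let $p$ and $q$ be points on a link $L\subset S^3$. Reduce Khovanov
  homology at $p$, and let $X$ act at $q$. Then $\rKh(L)$ is free over
  $A$ exactly when some $2$-sphere in $S^3\setminus L$ separates $p$ from
  $q$.
\end{introthm}

We will also prove their chain-level and unreduced versions. The first of
these uses the following terms from~\cite{LS}.

\begin{definition}
  Let $(C,d)$ be a bounded complex of finitely generated $A$-modules.
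  Call $C$ \emph{quasi-free} if it is quasi-isomorphic to a bounded
  complex of free $A$-modules. The \emph{unrolled complex} $C\un$ is
  $C\otimes_\F\F((Y))$ with differential $d+YX$.
\end{definition}

(Allowing $A_\infty$ quasi-isomorphisms gives the same notion of
quasi-freeness~\cite[Section~4]{Keller}.)

\begin{introthm}[{\cite[Theorem 2]{LS}}]\label{thm:precise}
  For $L$, $p$, $q$ as above, let $C$ be the reduced Khovanov complex of
  a diagram of $L$. The following conditions are equivalent:
  \begin{enumerate}[label=(\arabic*),leftmargin=*]
  \item\label{it:split} Some $2$-sphere in $S^3\setminus L$ separates $p$
    from $q$.
  \item\label{it:free} The $A$-module $\rKh(L)=H(C)$ is free.
  \item\label{it:qfree} The complex $C$ is quasi-free.
  \item\label{it:acyclic} The complex $C\un$ is acyclic.
  \end{enumerate}
\end{introthm}

\begin{corollary}[{\cite[Corollary 1.3]{LS}}]\label{cor:unreduced}
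  Let $W$ act at $p$ and $X$ at $q$. Then condition~\ref{it:split} is
  also equivalent to the freeness of $\Kh(L)$ over $\F[W,X]/(W^2,X^2)$.
\end{corollary}

We know of two earlier proofs of Theorem~\ref{thm:main}. Lipshitz-Sarkar
make the Heegaard Floer complex of the branched double cover into an
$A_\infty$-module, carry that structure through the Ozsv\'ath-Szab\'o
spectral sequence~\cite{OSz}, relate it to twisted coefficients, and apply
a nonvanishing theorem for twisted Floer homology~\cite{AL}. The proof
closest to ours is Wang's~\cite{Wang}. He joins $p$ to $q$ by an arbitrary
band with $n$ twists, and shows that freeness keeps the dimension of the
Khovanov homology of the band sum bounded in $n$. By Dowlin's
inequality~\cite{Dowlin}, knot Floer homology is then bounded too. To
contradict this for a non-split link, he sets up sutured Floer homology
with twisted coefficients, together with twisted versions of the surface
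decomposition theorem and of the surgery exact triangle.

We keep Wang's plan and remove the twisted theory. The point is that the
bands are ours to choose, so we may choose them last.

\begin{definition}\label{def:chain}
  A \emph{chain} of length $k\geq1$ from $p$ to $q$ consists of distinct
  components $K_0,\dots,K_k$ of $L$, with $p\in K_0$ and $q\in K_k$, and
  disjoint bands $b_1,\dots,b_k$ on $L$, with $b_j$ joining $K_{j-1}$ to
  $K_j$. For $n\geq1$, let $L_n$ be the link obtained by adding $n$ full
  twists to every $b_j$ and then performing the band surgeries. (The
  handedness of the twists is fixed in Section~\ref{sec:twisting}.)
\end{definition}

If $C\un$ is acyclic then, for \emph{every} chain,
$\dim\rKh(L_n)=O(n^{k-1})$ as $n$ runs over the powers of $2$. This is
elementary (Proposition~\ref{prop:upper}). If $L$ is non-split and $p,q$
lie on different components then, for \emph{some} chain,
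$\dim\HFK(L_n)\geq n^k$ (Proposition~\ref{prop:lower}). To find this chain,
cut the complement of $L$ into balls by a sutured manifold hierarchy, and
put each band inside one ball. The same surfaces then cut the complement
of $L_n$ into balls and $k$ solid tori, and each solid torus contributes a
factor of $n$. For a $2$-component link $k=1$, so there is just one band.

\begin{remark}
  The three substantial results we quote are Gabai's existence theorem
  for hierarchies, Juh\'asz's decomposition theorem, and Dowlin's
  inequality. Wang's proof rests on all three, and none of them concerns
  split links or module structures. We do not reprove the Heegaard Floer
  analogue~\cite[Theorem 3]{LS}, or Wang's result that growth occurs for
  every band.
\end{remark}

\begin{remark}
  Proposition~\ref{prop:lower} is a variation on Juh\'asz's proof that
  taut sutured manifolds have nonzero Floer
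  homology~\cite[Theorem 1.4]{Juh08}. When $L$ has a connected Seifert
  surface of maximal Euler characteristic, it also follows by plumbing on
  a twisted annulus and applying Ni's Murasugi sum formula~\cite{Ni}.
  Hierarchies that avoid a prescribed knot go back to Gabai~\cite{Gab87};
  here the choices are made in the opposite order.
\end{remark}

Section~\ref{sec:algebra} contains two algebraic lemmas. We prove the lower
bound in Section~\ref{sec:floer} and the upper bound in
Section~\ref{sec:kh}, and compare them in Section~\ref{sec:detect}.

\section{Algebraic background}\label{sec:algebra}

Let $(C,d)$ be a bounded complex of finitely generated $A$-modules. Write
$C[Y]$ for $C\otimes_\F\F[Y]$ with differential $d+YX$.

\begin{lemma}\label{lem:algebra}
  If $H(C)$ is free then $C$ is quasi-free. If $C$ is quasi-free then
  $C\un$ is acyclic. Finally, $C\un$ is acyclic if and only if
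  $\dim_\F H(C[Y])<\infty$.
\end{lemma}
\begin{proof}
  The $\F[Y]$-module $H(C[Y])$ is finitely generated, and
  $H(C\un)=H(C[Y])\otimes_{\F[Y]}\F((Y))$. So both conditions in the last
  sentence say that $H(C[Y])$ is torsion.

  If $H(C)$ is free, then choosing cycles that represent a homogeneous
  basis gives an $A$-linear quasi-isomorphism $H(C)\to C$.

  If $C$ is quasi-free then, by projectivity, there is a quasi-isomorphism
  $P\to C$ from a bounded complex of free modules. Regard $P[Y^{\pm1}]$
  and $C[Y^{\pm1}]$ as bicomplexes, with differentials $d$ and $YX$. Both
  are bounded in the $d$ direction, so the map between their total
  complexes is a quasi-isomorphism. Since $P$ is free, $YX$ is exact on
  $P[Y^{\pm1}]$. Hence both total complexes are acyclic, and $H(C[Y])$ is
  torsion.
\end{proof}

\begin{lemma}\label{lem:box}
  Let $x_0,\dots,x_k$ be commuting, square-zero chain maps of $C$, with
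  $x_0=0$ and $x_k=X$. Let $m$ be a power of $2$, and let
  \begin{equation}\label{eq:box}
    E=C\otimes_\F\F[Y_1,\dots,Y_k]/(Y_1^m,\dots,Y_k^m),\qquad
    \partial=d+\sum_{j=1}^k Y_j(x_{j-1}+x_j).
  \end{equation}
  Then $\dim H(E)\leq 2m^{k-1}\dim H(C[Y])$.
\end{lemma}
\begin{proof}
  Put $Y=Y_1$, and $Z_j=Y_j+Y$ for $j\geq2$. As $m$ is a power of $2$,
  the ideal in~\eqref{eq:box} is $(Y^m,Z_2^m,\dots,Z_k^m)$. The
  coefficient of $Y$ in $\partial$ telescopes, giving
  \[
    \partial=d+YX+\sum_{j=2}^k Z_j(x_{j-1}+x_j).
  \]
  Filter $E$ by total degree in the $Z_j$. The associated graded complex
  is a sum of $m^{k-1}$ copies of $C[Y]/Y^mC[Y]$. By the long exact
  sequence for multiplication by $Y^m$, each copy has homology of
  dimension at most $2\dim H(C[Y])$.
\end{proof}

\section{Twisted bands and sutured Floer homology}\label{sec:floer}

\subsection{Sutured manifolds}
Our terminology is that of~\cite[Section 2]{Juh08}, except that $\gamma$
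denotes the oriented sutures themselves rather than annuli around them.
The exterior of a link $L$, with two meridional sutures on each boundary
torus, is written $S^3(L)$. Seifert surfaces may be disconnected but have
no closed components. The exterior of a Seifert surface $F$ is written
$S^3(F)$. We let the thickening of $F$ taper off at $\partial F$, so that
the sutures of $S^3(F)$ are the link $\partial F$ itself.

A decomposing surface $S\subset(M,\gamma)$ is \emph{good} if it has no
closed components and every component of $\partial S$ meets both
$R_+(\gamma)$ and $R_-(\gamma)$. In the resulting decomposition
$(M,\gamma)\decomp{S}(M',\gamma')$, the sutures $\gamma'$ are obtained by
cutting $\gamma$ at the points of $S\cap\gamma$ and joining the loose ends
by arcs parallel to $\partial S$. For example, a Seifert surface $F$ for
$L$ gives a good decomposition $S^3(L)\rightsquigarrow S^3(F)$.

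\begin{theorem}[Gabai]\label{thm:gabai}
  Every taut balanced sutured manifold $(M_0,\gamma_0)$ admits a sequence
  of decompositions of balanced sutured manifolds
  \begin{equation}\label{eq:hierarchy}
    (M_0,\gamma_0)\decomp{S_1}(M_1,\gamma_1)\decomp{S_2}\cdots
    \decomp{S_N}(M_N,\gamma_N)
  \end{equation}
  along connected good surfaces, such that $M_N$ is a disjoint union of
  balls with one suture each.
\end{theorem}

This is~\cite[Theorem 4.2]{Gab83}, in the form
of~\cite[Theorem 8.2]{Juh08}, with the surfaces made good
by~\cite[Lemma 4.5]{Juh08}. As stated there, the sequence ends in a
product; cutting further along product disks turns the product into balls.

Sutured Floer homology over $\Q$ depends on a system of orientations. So
that we need not track this choice, let $r(M,\gamma)$ be the minimum of
$\dim_\Q\SFH(M,\gamma;\Q)$ over all systems.

\begin{theorem}[{Juh\'asz~\cite[Theorem 1.3]{Juh08}}]\label{thm:juhasz}
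  If $(M,\gamma)\rightsquigarrow(M',\gamma')$ is a decomposition of
  balanced sutured manifolds along a good surface, then $\SFH(M',\gamma')$
  (with the induced orientations) is a direct summand of
  $\SFH(M,\gamma)$. In particular, $r(M',\gamma')\leq r(M,\gamma)$.
\end{theorem}

\begin{theorem}[{Dowlin~\cite[Corollary 1.7]{Dowlin}}]\label{thm:dowlin}
  Every $\ell$-component link $L\subset S^3$ satisfies
  $\dim\HFK(L;\Q)\leq2^{\ell-1}\dim\rKh(L;\Q)$.
\end{theorem}

The group $\HFK(L)$ is $\SFH(S^3(L))$~\cite[Proposition 9.2]{Juh06}, for a
particular system of orientations. So Theorem~\ref{thm:dowlin} and the
universal coefficient theorem give
\begin{equation}\label{eq:dowlin}
  r(S^3(L))\leq2^{\ell-1}\dim_\F\rKh(L).
\end{equation}

The Euler characteristic of the Floer complex of a balanced Heegaard
diagram is $\pm\det(\alpha_i\cdot\beta_j)$, and the matrix
$(\alpha_i\cdot\beta_j)$ presents $H_1(M,R_-(\gamma))$
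(compare~\cite{FJR}). Whenever this group is finite, we therefore have
\begin{equation}\label{eq:euler}
  r(M,\gamma)\geq|H_1(M,R_-(\gamma))|.
\end{equation}

\subsection{Choosing the bands}
A \emph{band} on $(M,\gamma)$ is an embedded rectangle $b\subset M$ that
meets $\partial M$ in two opposite sides, which are arcs of $\gamma$, and
is compatible with the orientation of $\gamma$. To \emph{drill out} $b$,
remove a thickening of $b$ from $M$ and change $\gamma$ by band surgery
along $b$. This adds a $1$-handle to each of $R_\pm(\gamma)$, so it keeps
a balanced sutured manifold balanced. Drilling $b$ out of $S^3(F)$ gives
$S^3(F\cup b)$.

\begin{proposition}\label{prop:lower}
  Let $L$ be non-split, and let $p,q$ lie on different components of $L$.
  Then there is a chain from $p$ to $q$, of some length $k$, such that
  $r(S^3(L_n))\geq n^k$ for all $n\geq1$.
\end{proposition}
\begin{proof}
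  Orient $L$, choose a Seifert surface $F$ of maximal Euler
  characteristic, and let $(M_0,\gamma_0)=S^3(F)$, so $\gamma_0=L$. The
  manifold $M_0$ is connected, by Alexander duality. Since $L$ is
  non-split, any sphere in $M_0$ bounds a ball missing $L$, and hence
  missing $F$; so $M_0$ is irreducible. Since $F$ is incompressible and
  norm-minimizing, $(M_0,\gamma_0)$ is taut. Take a
  hierarchy~\eqref{eq:hierarchy}, regarding each $M_i$ as a subset of
  $M_{i-1}$.

  \emph{Step 1: we may assume that each $S_i$ crosses $\gamma_{i-1}$ only
  in the interior of $L\cap\gamma_{i-1}$.} Suppose that every component of
  $\gamma_{i-1}$ contains an arc of $L$, as is true for $i=1$. An isotopy
  of $(M_{i-1},\gamma_{i-1})$ slides the points of $S_i\cap\gamma_{i-1}$
  along the sutures into these arcs. Apply it to $S_i$ and to all later
  surfaces. Because $S_i$ is good, each component of $\gamma_i$ is either
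  an uncut component of $\gamma_{i-1}$ or contains one of the loose ends,
  which now lie on $L$. In both cases it contains an arc of $L$, and the
  induction continues.

  \emph{Step 2: the chain.} Let $G_i$ be the bipartite graph whose
  vertices are the components of $L$ and the components of $M_i$, with an
  edge between two of them when they share an arc. The graph $G_0$ is
  connected. Since $S_i$ is connected, passing to $G_i$ either leaves
  $G_{i-1}$ unchanged or splits one vertex in two. In the second case,
  each neighbor of the old vertex is adjacent to at least one of the new
  ones. Moreover, the new vertices have a common neighbor: the component
  of $L$ through any point of $S_i\cap\gamma_{i-1}$, a set which is
  nonempty because $S_i$ is good. So $G_N$ is connected.

  Choose a shortest path
  \[
    K_0,\ B_1,\ K_1,\ \dots,\ B_k,\ K_k
  \]
  in $G_N$ from the component $K_0$ containing $p$ to the component $K_k$
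  containing $q$. The $B_j$ are distinct balls, and the suture of $B_j$
  contains arcs of both $K_{j-1}$ and $K_j$. View this suture as the
  equator of $B_j$. Let $b_j$ be a band in the equatorial disk, with its
  ends in the interiors of those two arcs. The $b_j$ form a chain from $p$
  to $q$.

  \emph{Step 3: the estimate.} Add $n$ full twists to each $b_j$, inside
  $B_j$. The twisted bands are bands on every $(M_i,\gamma_i)$, and they
  miss every $S_i$. Let $(M_i^n,\gamma_i^n)$ be the result of drilling
  them out of $(M_i,\gamma_i)$. Then $(M_0^n,\gamma_0^n)=S^3(F_n)$, where
  $F_n$, the union of $F$ and the twisted bands, is a Seifert surface for
  $L_n$. Nothing has changed near the $S_i$, so we have good
  decompositions
  \[
    S^3(L_n)\decomp{F_n}(M_0^n,\gamma_0^n)\decomp{S_1}\cdots
    \decomp{S_N}(M_N^n,\gamma_N^n).
  \]
  Each $B_j$ is the exterior of a disk in $S^3$, so after drilling it is
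  the exterior of an unknotted annulus with $n$ full twists. This is a
  solid torus in which $R_-$ is an annulus winding $n$ times around the
  core. The other components of $M_N^n$ are still balls. Thus
  $H_1(M_N^n,R_-(\gamma_N^n))\cong(\Z/n)^k$, and Theorem~\ref{thm:juhasz}
  and~\eqref{eq:euler} give
  \[
    r(S^3(L_n))\geq r(M_N^n,\gamma_N^n)\geq n^k.\qedhere
  \]
\end{proof}

\section{The module structure on Khovanov homology and twisted bands}
\label{sec:kh}

\subsection{Moving the basepoints}
Let $\Cx(D)$ be the Khovanov complex of a diagram $D$, built from the
Frobenius algebra $\F[x]/(x^2)$ with multiplication $\mu$ and
comultiplication $\Delta$~\cite{Kho00}. A point $z\in D$ away from the
crossings gives a chain map $x_z$, which multiplies the label of the circle
through $z$ by $x$. These maps commute and square to zero. The reduced
complex is $C=\rCx(D)=x_p\Cx(D)$. On it, $x_p$ vanishes and $X$ acts as
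$x_q$.

The next lemma is known. The homotopy in its proof appears
in~\cite{HN,BaS,LS}, and the change of basis is Jaeger's~\cite{Jaeger}.

\begin{lemma}\label{lem:invariance}
  Up to isomorphism, the $A$-module $\rKh(L)$, the $\F[Y]$-module
  $H(C[Y])$, and the $\F[W,X]/(W^2,X^2)$-module $\Kh(L)$ depend only on
  $L$ and on the components containing $p$ and $q$.
\end{lemma}
\begin{proof}
  Suppose that $q'$ is obtained by sliding $q$ through a crossing $c$. Let
  $h$ be the merge or split map from the $1$-resolution of $c$ back to the
  $0$-resolution, extended by zero. Then $h$ commutes with $x_p$, and
  \[
    h^2=0,\qquad hx_q=x_{q'}h,\qquad dh+hd=x_q+x_{q'}.
  \]
  The second identity holds because $q$ and $q'$ lie on the circles being
  merged or split. The third holds because $h$ commutes with the edge maps
  at the other crossings, while $\mu\Delta=0$ and $\Delta\mu$ is
  multiplication by $x\otimes1+1\otimes x$. So $x_q$ and $x_{q'}$ agree on
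  $\Kh$ and on $\rKh$. Further, $1+Yh$ is an involution satisfying
  \[
    (1+Yh)(d+Yx_q)=(d+Yx_{q'})(1+Yh).
  \]
  Hence sliding $q$ changes none of the three modules.

  Reidemeister moves away from $p$ and $q$ induce homotopy equivalences
  that are linear over $x_p$ and $x_q$, so they too preserve the modules.
  Any two diagrams of the pointed link $(L,p)$ on $S^2$ are related by
  moves away from $p$~\cite[Section 3]{Kho03}, and we can slide $q$ out of
  the way before each move.
\end{proof}

\subsection{Twisting the bands}\label{sec:twisting}
Let $T_0$ be the tangle consisting of two horizontal arcs, and $T_1$ the
tangle consisting of two vertical arcs. Let $\tau_m$ be a horizontal row of
$m$ half twists, with the handedness for which each crossing has
$0$-resolution $T_0$. This is the handedness meant in
Definition~\ref{def:chain}. Write $x_-$ and $x_+$ for the dots on the left
and right arcs of $T_1$, and put $u=x_-+x_+$. We recall a standard
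computation (see~\cite[Section 6.2]{Kho00} and~\cite[Lemma 2.1]{Manion}),
in Bar-Natan's category of dotted cobordisms~\cite{BN05,BN07} over $\F$.

\begin{lemma}\label{lem:twist}
  The complex of $\tau_m$ is homotopy equivalent to the following complex,
  in which $T_1$ occurs $m$ times:
  \begin{equation}\label{eq:twist}
    T_0\xrightarrow{\ \mathrm{saddle}\ }T_1\xrightarrow{\ u\ }T_1
    \xrightarrow{\ u\ }\cdots\xrightarrow{\ u\ }T_1.
  \end{equation}
\end{lemma}
\begin{proof}
  For $m=1$ this is the definition. Adding a crossing on the right gives
  the cone of a map from~\eqref{eq:twist} to a complex
  $T_1\to T_1\sqcup\bigcirc\to\cdots\to T_1\sqcup\bigcirc$. Deloop each
  circle, writing $T_1\sqcup\bigcirc=T_1\otimes\langle1,x\rangle$. The
  differential of this second complex sends $z$ in the first term, or
  $z\otimes1$ in a later one, to $z\otimes x+x_-z\otimes1$. Gaussian
  elimination of the identity components leaves one copy of $T_1$: the
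  last term, modulo the relation $z\otimes x=x_-z\otimes1$. The last term
  of~\eqref{eq:twist} maps to it by $z\mapsto z\otimes x+x_+z\otimes1$,
  which in the quotient is $u$.
\end{proof}

\begin{proposition}\label{prop:upper}
  Suppose that $\dim H(C[Y])<\infty$. For every chain of length $k$ from
  $p$ to $q$ there is a constant $c$ such that
  $\dim\rKh(L_n)\leq c\,n^{k-1}$ whenever $n$ is a power of $2$.
\end{proposition}
\begin{proof}
  Choose an arc $e_j\subset K_j$ containing the one or two band ends on
  $K_j$. The union of the arcs and bands is a thickened tree, so an
  isotopy shrinks it into a small ball and lays it flat. We obtain a
  diagram $D$ of $L$ in which $e_0,\dots,e_k$ are consecutive vertical
  segments without crossings, and $b_j$ is a flat horizontal band from
  $e_{j-1}$ to $e_j$. By Lemma~\ref{lem:invariance}, we may take
  $C=\rCx(D)$, with $p\in e_0$ and $q\in e_k$ away from the bands. Let
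  $x_j$ be the action on $C$ of a point of $e_j$. Then $x_0=0$ and
  $x_k=X$.

  Put $m=2n$. Replacing the tangle $T_1$ at each band by $\tau_m$ gives a
  diagram of $L_n$. Apply Lemma~\ref{lem:twist} at each band. The reduced
  complex of $L_n$ becomes homotopy equivalent to a complex whose
  underlying vector space is
  \[
    \bigoplus_{v\in\{0,\dots,m\}^k}\rCx(D_v).
  \]
  Here $v_j$ records the position in the $j$th copy of~\eqref{eq:twist},
  and $D_v$ is $D$ surgered along those flat bands $b_j$ with $v_j=0$.
  Only $2^k$ different diagrams $D_v$ occur, and they do not depend on
  $m$.

  The summands with all $v_j\geq1$ form a subcomplex. Labeling the summand
  $v$ by $Y_1^{v_1-1}\cdots Y_k^{v_k-1}$ identifies this subcomplex with
  the complex $E$ of~\eqref{eq:box}. By Lemma~\ref{lem:box}, its homology
  has dimension $O(m^{k-1})$. The quotient complex has $(m+1)^k-m^k$
  summands of bounded dimension, so it also has dimension $O(m^{k-1})$.
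\end{proof}

\section{Proof of the detection theorems}\label{sec:detect}

\subsection{Split links have free homology}
This direction is due to Shumakovitch~\cite[Section 3.2]{Shu}. We include
his argument.

\begin{lemma}\label{lem:split}
  If some $2$-sphere in $S^3\setminus L$ separates $p$ from $q$, then
  $\rKh(L)$ is free over $A$ and $\Kh(L)$ is free over
  $\F[W,X]/(W^2,X^2)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:invariance}, we may use a split diagram
  $D_1\sqcup D_2$ with $p\in D_1$ and $q\in D_2$. Then
  $\rKh(L)=\rKh(D_1)\otimes\Kh(D_2)$ and
  $\Kh(L)=\Kh(D_1)\otimes\Kh(D_2)$. So it suffices to show that $\Kh(D)$
  is free over $\F[x_z]/(x_z^2)$ for any diagram $D$ and point $z\in D$.

  Let $\nu$ send a labeled resolution to the sum of all labelings obtained
  from it by changing one $x$ to $1$. In characteristic $2$, the map $\nu$
  commutes with $\mu$ and $\Delta$, so it is a chain map. It satisfies
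  $\nu x_z+x_z\nu=1$. Hence the kernel and image of $x_z$ on $\Kh(D)$
  coincide, which is equivalent to freeness.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:precise}]
  Theorem~\ref{thm:main} is the equivalence of~\ref{it:split}
  and~\ref{it:free}. Lemma~\ref{lem:split} gives
  \ref{it:split}$\implies$\ref{it:free}, and Lemma~\ref{lem:algebra} gives
  \ref{it:free}$\implies$\ref{it:qfree}$\implies$\ref{it:acyclic}.

  \ref{it:acyclic}$\implies$\ref{it:split} Assume that $C\un$ is acyclic,
  so that $\dim H(C[Y])<\infty$, and that no sphere separates $p$ from
  $q$. Write $L$ as a split union of non-split links. Then $p$ and $q$ lie
  on the same piece. By Lemma~\ref{lem:invariance} and the K\"unneth
  formula, the other pieces only tensor $H(C[Y])$ with their Khovanov
  homology. Khovanov homology, reduced or not, is never zero, since the
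  Jones polynomial is nonzero at $1$. So we may discard the other pieces
  and assume that $L$ is non-split.

  If $p$ and $q$ lay on the same component, we could take $q=p$. Then
  $X=0$, and $H(C[Y])=\rKh(L)\otimes\F[Y]$ would be infinite-dimensional.
  So they lie on different components, and we may take the chain given by
  Proposition~\ref{prop:lower}. Let $\ell$ be the number of components of
  $L$; each $L_n$ has fewer. For $n$ a power of $2$,
  Proposition~\ref{prop:lower}, inequality~\eqref{eq:dowlin} and
  Proposition~\ref{prop:upper} give
  \[
    n^k\leq r(S^3(L_n))\leq2^{\ell}\dim\rKh(L_n)\leq2^{\ell}c\,n^{k-1}.
  \]
  This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unreduced}]
  One direction is in Lemma~\ref{lem:split}. For the other, suppose that
  $\Kh(L)$ is free over $\F[W,X]/(W^2,X^2)$. Representing a homogeneous
  basis by cycles gives a quasi-isomorphism $\Kh(L)\to\Cx(D)$ that is
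  linear over this ring. Both sides are bounded complexes of free
  $\F[W]/(W^2)$-modules, so the map is a homotopy equivalence over
  $\F[W]/(W^2)$. It therefore restricts to an $A$-linear
  quasi-isomorphism $W\cdot\Kh(L)\to W\cdot\Cx(D)=\rCx(D)$. Since
  $W\cdot\Kh(L)$ is free over $A$, so is $\rKh(L)$, and
  Theorem~\ref{thm:main} provides the sphere.
\end{proof}

\end{document}
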